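\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\l{\lambda}
\def\tr{\operatorname{tr}}
\def\var{\operatorname{var}}
\def\eop{\hfill$\Box$\par\medskip}
\def\proof{\noindent{\bf Proof.} }

\begin{document}
\title{Counting the vertices of the concave majorant of Brownian motion
minus a parabola by a Gaussian change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Groeneboom \cite{G11} proved that the least concave majorant of two-sided
Brownian motion minus a parabola has an asymptotically normal number of vertices
in a long interval of slopes. His proof starts from the generator of the vertex
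process, which is expressed in Airy functions.

We give a short proof that needs neither the generator nor any special function.
The number of vertices is read off from the Jacobian of a Gaussian change of
variables. This gives a single inequality, from which both the exact mean and the
finiteness of all moments follow. A martingale decomposition then yields the
central limit theorem. It also shows that the limiting variance is strictly
positive, for which \cite{G11} gave numerical evidence.
\end{abstract}

\section{Introduction}
\label{sec:intro}
In \cite{G89} the least concave majorant of $t\mapsto W(t)-t^2$, where $W$ is
two-sided standard Brownian motion with $W(0)=0$, was studied through the process
\[
V(c)=\text{the largest maximizer of }\ t\mapsto W(t)-(t-c)^2,\qquad c\in\R .
\]
A jump of $V$ at $c$ corresponds to a segment of the majorant with slope $-2c$, so
counting jumps amounts to counting vertices. Theorem 4.1 of \cite{G89} gives the
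generator of the stationary Markov process $V(c)-c$ in terms of Airy functions.
The derivation of the law of $V(0)$ was later shortened in \cite{GLT}, and the
Markov description was extended to other drifts in \cite{Ouaki}.

The central limit theorem for the number of jumps is Theorem 1.3 of \cite{G11},
and we know of no other proof than the one given there. That proof uses the
generator to compute the mean. It obtains moment bounds from an exponential
martingale and an asymptotic analysis of the jump rate, and it takes the tails of
$V(0)$ from \cite{G89} to verify a strong mixing condition. We show that the
theorem can be reached without knowing the law of $V$, or even that of $V(0)$.
The statement is as follows; its proof is completed at the end of Section
\ref{sec:long}.

\begin{theorem}
\label{th:main}
Write $N[a,b]$ for the number of jumps of $V$ in $[a,b]$. Then
$EN[a,b]=k_1(b-a)$, where
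\[
k_1=8EV(0)^2=\tfrac83E\max_{t\in\R}\{W(t)-t^2\}.
\]
The limit $k_2=\lim_{b-a\to\infty}\var(N[a,b])/(b-a)$ exists, $0<k_2<\infty$, and
\[
\frac{N[a,b]-k_1(b-a)}{\sqrt{k_2(b-a)}}\stackrel{\mathcal D}{\longrightarrow}N(0,1),
\qquad b-a\to\infty .
\]
\end{theorem}

These are the constants of \cite{G11}. The decimal values quoted there come from
numerical work, which we do not repeat: the value $EV(0)^2\approx0.26355964$ of
\cite{GW} gives $k_1\approx2.10848$, and $k_2\approx1.029$ is a simulation
estimate of the limit above.

The idea is that, under a small perturbation of the path, each segment of the
majorant has one free parameter, its slope. The number of segments is therefore
the rank of a derivative. The closest earlier work is that of Meyer and Woodroofe
\cite{MW}, who identify the number of pieces of a finite isotonic regression with
its divergence and apply Stein's identity. We use the Jacobian determinant in place
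of the divergence, which also controls the higher moments, and we apply it directly
to the continuous path. Gaussian changes of variables of this kind are classical
\cite{Ramer}, and related identities for projections on convex cones appear in
\cite{MT}. The other borrowed arguments are credited where they occur.

Apart from basic properties of Brownian motion, we use two textbook results.
\begin{enumerate}
\item[(A)] (Rademacher's theorem and the area formula \cite[Chapter 3]{EG}.)
Lipschitz functions on $\R^d$ are differentiable almost everywhere. If
$T:\R^d\to\R^d$ is Lipschitz and injective, and $\varphi\ge0$ is Borel, then
$\int\varphi(T(x))\,|\det DT(x)|\,dx=\int_{T(\R^d)}\varphi(y)\,dy$.
\item[(B)] (The martingale central limit theorem \cite{Bill}.) If $Y_0,Y_1,\dots$
is a stationary ergodic sequence of martingale differences with
$EY_0^2=\sigma^2<\infty$, then $n^{-1/2}\sum_{j<n}Y_j$ converges in distribution to
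$N(0,\sigma^2)$.
\end{enumerate}

\section{The jumps of $V$ in a fixed interval}
\label{sec:fixed}
Let $\Omega$ be the set of continuous paths $w$ with $w(0)=0$ and
\[
K=\sup_{t\in\R}\frac{|w(t)|}{1+|t|}<\infty .
\]
For Brownian motion, $K\le\max_{|t|\le1}|W(t)|+\sup_{|t|\ge1}|W(t)/t|$. The two
terms have the same law by time inversion, so $K$ has all moments. We take $W$ to
be the coordinate process on $\Omega$.

The function $V$ is defined for every $w\in\Omega$. If $s$ and $s'$ are maximizers
for $c$ and $c'$, adding the two defining inequalities gives $(c'-c)(s'-s)\ge0$.
Also, limits of maximizers are maximizers. Hence $V$ is nondecreasing and
right-continuous, and $V(c-)$ is a maximizer for $c$.

The shifts $(\theta_rw)(t)=w(r+t)-w(r)$ preserve the law of $W$, and
$V(c)\circ\theta_r=V(c+r)-r$. Thus $V(c)-c$ and $W(V(c))-W(c)$ are stationary in
$c$. The probability of a jump at $c$ does not depend on $c$, and it is zero by
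Fubini's theorem, since the jumps are countable. So we may replace $N[a,b]$ by the
number $N(a,b]$ of jumps in $(a,b]$.

The scaling argument in the first lemma is due to Pimentel \cite{Pim}.

\begin{lemma}
\label{lem:V}
The variables $V(0)$ and $W(V(0))$ have all moments. With $M=\max_t\{W(t)-t^2\}$,
\[
EW(V(0))=4EV(0)^2=\tfrac43EM>0 .
\]
\end{lemma}

\proof Put $v=V(0)$. Since $M\ge0$, we have $v^2\le W(v)\le K(1+|v|)$. Hence
$|v|\le K+1$ and $0\le W(v)\le K(K+2)$. For $\gamma>0$, Brownian scaling gives
\[
\gamma^{-1/3}EM=E\max_t\{W(t)-\gamma t^2\}\ge EM-(\gamma-1)Ev^2 .
\]
Equality holds at $\gamma=1$, so the derivatives of the two sides agree there,
that is, $EM=3Ev^2$. Finally, $W(v)=M+v^2$, and $M>0$ almost surely. \eop

Now fix $a<b$ and a path $w\in\Omega$. By a \emph{face} we mean a nonempty open
interval $(V(c-),V(c))$ with $a<c\le b$. The faces are disjoint subintervals of
$[V(a),V(b)]$, and there are $N(a,b]$ of them. Let $H$ be the closed subspace of
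$L^2(\R)$ of functions that vanish outside $[V(a),V(b)]$ and are constant on each
face, and let $\Pi$ be the orthogonal projection on $H$. According as the faces do
or do not cover almost all of $[V(a),V(b)]$, we have
\begin{equation}
\label{eq:dim}
\dim H=N(a,b]\qquad\text{or}\qquad\dim H=\infty .
\end{equation}
Define
\begin{align*}
G_w(t)&=\min_{a\le c\le b}\ \max_{s\in\R}\ \bigl\{w(s)-(s-c)^2+(t-c)^2\bigr\},\\
u(t)&=2\int_a^b\bigl(1_{\{c\le t\}}-1_{\{V(c)\le t\}}\bigr)\,dc .
\end{align*}
One may think of $G_w(t)-t^2$ as the least concave majorant of $w(t)-t^2$ with
slopes restricted to $[-2b,-2a]$. We write $G_0$ for the function belonging to the
zero path. The function $u$ is bounded and has compact support. The next lemma is
deterministic and describes how $G_w$ depends on $t$ and on $w$.

\begin{lemma}
\label{lem:G}
Let $h(t)=\int_0^tf(s)\,ds$, where $f\in L^2(\R)$ has compact support, and put
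$\bar h(t)=h(V(a))+\int_{-\infty}^t\Pi f(s)\,ds$. Then:
\begin{enumerate}
\item[(i)] $G_w-G_0$ is a primitive of $u$.
\item[(ii)] $|G_{w+h}(t)-G_w(t)|\le\sup|h|$ and $G_{w+h}(t)\ge G_w(t)+\bar h(t)$,
for all $t\in\R$.
\end{enumerate}
\end{lemma}

\proof Fix $t$ and write the expression in braces as
\[
\psi(s,c)=w(s)-s^2+t^2+2c(s-t).
\]
(i) The function $c\mapsto\max_s\psi(s,c)$ is convex, with subgradient $2(V(c)-t)$.
Its minimum over $[a,b]$ is therefore
\[
G_w(t)=\max_s\{w(s)-(s-a)^2\}+(t-a)^2-2\int_a^b(t-V(c))_+\,dc .
\]
Subtract the same formula for the zero path, for which $V(c)=c$.

\smallskip\noindent
(ii) The first inequality is clear. For the second, choose $c_0\in[a,b]$ and a
probability measure $\nu$ as follows.
\begin{itemize}
\item If $t\le V(a)$, take $c_0=a$ and the point mass at $V(a)$.
\item If $t>V(b)$, take $c_0=b$ and the point mass at $V(b)$.
\item Otherwise take $c_0=\min\{c:V(c)\ge t\}\in(a,b]$, so that
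$V(c_0-)\le t\le V(c_0)$, and the measure on $\{V(c_0-),V(c_0)\}$ with mean $t$.
\end{itemize}
In each case $\nu$ is carried by maximizers of $\psi(\cdot,c_0)$, and
$(c-c_0)\int(s-t)\,\nu(ds)\ge0$ for all $c\in[a,b]$.

The function $\bar h$ is linear on each face, and constant to the left of $V(a)$ and
to the right of $V(b)$. It agrees with $h$ at every $r\in[V(a),V(b)]$ that lies in
no face, because then $1_{[V(a),r]}\in H$. Hence $\int h\,d\nu=\bar h(t)$ in each
case. For every $c\in[a,b]$ we get
\begin{align*}
\max_s\{\psi(s,c)+h(s)\}&\ge\int\psi(s,c)\,\nu(ds)+\bar h(t)\\
&\ge\int\psi(s,c_0)\,\nu(ds)+\bar h(t)
=\max_s\psi(s,c_0)+\bar h(t)\ge G_w(t)+\bar h(t),
\end{align*}
and it remains to minimize over $c$. \eop

We return to Brownian motion and put
\[
S=2\int_a^b\{W(V(c))-W(c)\}\,dc,\qquad Q=\int u(t)^2\,dt .
\]
Minkowski's inequality gives $Q^{1/2}\le2\int_a^b|V(c)-c|^{1/2}\,dc$. So $S$ and $Q$
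have all moments, by stationarity and Lemma \ref{lem:V}. The following inequality is
the central step.

\begin{theorem}
\label{th:jacobian}
The number $N(a,b]$ is almost surely finite, and for $-1<\l<1$,
\begin{equation}
\label{eq:key}
E\exp\bigl\{N(a,b]\log(1+\l)-\l S-\tfrac12\l^2Q\bigr\}\le1 .
\end{equation}
\end{theorem}

\proof Let $t_0<\dots<t_d$ be the points of $2^{-n}\Z$ in $[-n,n]$, and put
\[
e_j=2^{n/2}1_{(t_{j-1},t_j]},\qquad h_j(t)=\int_0^te_j(s)\,ds,\qquad
X_j=2^{n/2}\{W(t_j)-W(t_{j-1})\}.
\]
Then $W_n=\sum_jX_jh_j$ is the polygonal interpolation of $W$ on $[-n,n]$. The
vector $X=(X_1,\dots,X_d)$ is standard normal and independent of $B=W-W_n$.

Fix $B$. For $x\in\R^d$, let $G_w$, $u$ and $\Pi$ refer to the path
$w=B+\sum_kx_kh_k$, and define $F:\R^d\to\R^d$ by
\[
F_j(x)=\langle u,e_j\rangle=2^{n/2}\bigl\{(G_w-G_0)(t_j)-(G_w-G_0)(t_{j-1})\bigr\},
\]
where the second equality is Lemma \ref{lem:G}(i). By part (ii) of that lemma each
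function $x\mapsto G_w(t_j)$ is Lipschitz, and hence differentiable almost
everywhere. At a point of differentiability, the second inequality in (ii), applied
to $h=\varepsilon h_k$ with both signs of $\varepsilon$, forces
$\partial G_w(t_j)/\partial x_k=\bar h_k(t_j)$. Thus, almost everywhere, the
Jacobian matrix of $F$ is
\[
A=\bigl(\langle\Pi e_k,e_j\rangle\bigr)_{j,k=1}^d .
\]
This matrix is symmetric with eigenvalues in $[0,1]$. A Lipschitz map whose
derivative has norm at most $1$ almost everywhere is $1$-Lipschitz, as one sees by
mollifying. So $T(x)=x+\l F(x)$ is Lipschitz and injective. Apply (A) with
$\varphi$ the standard normal density on $\R^d$, and then average over $B$:
\[
E\Bigl[\det(I+\l A)\exp\bigl\{-\l X\cdot F(X)-\tfrac12\l^2|F(X)|^2\bigr\}\Bigr]\le1 .
\]
Since $1+\l y\ge(1+\l)^y$ for $0\le y\le1$, we have
$\det(I+\l A)\ge(1+\l)^{\tr A}$. Bessel's inequality gives $|F(X)|^2\le Q$.
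Therefore
\begin{equation}
\label{eq:finite}
E\Bigl[(1+\l)^{\tr A}\exp\bigl\{-\l X\cdot F(X)-\tfrac12\l^2Q\bigr\}\Bigr]\le1 .
\end{equation}

Now let $n\to\infty$. In (\ref{eq:finite}), $V$, $u$ and $\Pi$ belong to the path
$W$ itself and do not depend on $n$. Since $W_n\to W$ uniformly on compact sets,
\[
X\cdot F(X)=\int u(t)W_n'(t)\,dt=2\int_a^b\{W_n(V(c))-W_n(c)\}\,dc\longrightarrow S .
\]
The spans of $e_1,\dots,e_d$ increase with $n$, and their union is dense in
$L^2(\R)$. So, if $(f_i)$ is an orthonormal basis of $H$,
\[
\tr A=\sum_i\sum_{j=1}^d\langle f_i,e_j\rangle^2\ \uparrow\ \dim H .
\]
Fatou's lemma, applied to (\ref{eq:finite}) with $\l=\frac12$, shows that
$\dim H<\infty$ almost surely. Hence $\dim H=N(a,b]$ by (\ref{eq:dim}), and Fatou's
lemma gives (\ref{eq:key}) for every $\l\in(-1,1)$. \eop

Because $\l$ may have either sign, this one inequality determines the mean exactly.

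\begin{lemma}
\label{lem:mean}
$N(a,b]$ has all moments, and $EN(a,b]=k_1(b-a)$, where
$k_1=8EV(0)^2=\frac83EM>0$.
\end{lemma}

\proof Let $Z$ be the exponent in (\ref{eq:key}) for $\l=\frac12$. Then
$\P\{Z>z\}\le e^{-z}$, and
\[
N(a,b]\log\tfrac32\le Z_++\tfrac12|S|+\tfrac18Q .
\]
The right-hand side has all moments. Next, Jensen's inequality turns (\ref{eq:key})
into
\[
\log(1+\l)\,EN(a,b]\le\l ES+\tfrac12\l^2EQ .
\]
Dividing by $\l$, and letting $\l\downarrow0$ and $\l\uparrow0$, we obtain
$EN(a,b]=ES=2(b-a)EW(V(0))$. Lemma \ref{lem:V} identifies the constant. \eop

\section{The jumps of $V$ in a long interval}
\label{sec:long}
We cut the line into blocks of length $\ell=1/(2k_1)$, so that the expected number
of jumps in a block is $\frac12$. Put $\theta=\theta_\ell$ and
\[
\xi_j=N(j\ell,(j+1)\ell]-\tfrac12=\xi_0\circ\theta^j,\qquad j\in\Z .
\]
The $\xi_j$ have mean zero and take values in $\Z+\frac12$. Both $\theta$ and
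$\theta^2$ are ergodic, since each shifts an i.i.d.\ sequence of pieces of the path.
Let $\F_j$ be generated by the increments of $W$ on $(-\infty,j\ell]$, and let $\G_R$
be generated by those on $[-R,R]$.

We first restrict the maximization to a window, a device also used in \cite{GHL} and
\cite{G11}. A polynomial error bound is enough here.

\begin{lemma}
\label{lem:local}
$\|\xi_0-E(\xi_0\mid\G_R)\|_2=O(R^{-2})$ as $R\to\infty$.
\end{lemma}

\proof Let $V_R(c)$ be the largest maximizer of $W(t)-(t-c)^2$ over $|t|\le R$. Let
$N_R$ be the minimum of $R$ and the number of jumps of $V_R$ in $(0,\ell]$; it is
$\G_R$-measurable. The variable
\[
L=\max\bigl\{N(0,\ell],\,|V(0)|,\,|V(\ell)|\bigr\}
\]
has all moments, by Lemmas \ref{lem:V} and \ref{lem:mean}. If $L\le R$, then
$V_R=V$ on $[0,\ell]$ by monotonicity, so $N_R=N(0,\ell]$. If $L>R$, both numbers lie
in $[0,L]$. Hence
\[
E\bigl(N(0,\ell]-N_R\bigr)^2\le E\bigl[L^21_{\{L>R\}}\bigr]\le R^{-4}EL^6 .
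\]
The conditional expectation is the best $\G_R$-measurable approximation in $L^2$, so
the lemma follows. \eop

The decomposition in the next lemma is Gordin's \cite{Gordin}. The argument that its
martingale part cannot vanish goes back to Hal\'asz \cite{Halasz}; see \cite{AGL} for
its use with point processes.

\begin{lemma}
\label{lem:martingale}
There are $g,Y\in L^2$ such that $Y$ is $\F_1$-measurable, $E(Y\mid\F_0)=0$,
$EY^2>0$, and
\begin{equation}
\label{eq:gordin}
\xi_0=Y+g-g\circ\theta .
\end{equation}
\end{lemma}

\proof For $j\ge1$ put $\eta_j=E(\xi_0\mid\G_{j\ell})$. Then $\eta_j\circ\theta^j$
has mean zero and is independent of $\F_0$, while $\eta_j\circ\theta^{-j}$ is
$\F_0$-measurable. So both $E(\xi_j\mid\F_0)$ and $E(\xi_{-j}\mid\F_0)-\xi_{-j}$ have
$L^2$-norm at most $\|\xi_0-\eta_j\|_2=O(j^{-2})$. The series
\[
g=\sum_{j\in\Z}\bigl\{E(\xi_j\mid\F_0)-\xi_j1_{\{j<0\}}\bigr\},\qquad
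g\circ\theta=\sum_{j\in\Z}\bigl\{E(\xi_j\mid\F_1)-\xi_j1_{\{j\le0\}}\bigr\}
\]
therefore converge in $L^2$. Subtracting them gives (\ref{eq:gordin}) with
\[
Y=\sum_{j\in\Z}\bigl\{E(\xi_j\mid\F_1)-E(\xi_j\mid\F_0)\bigr\},
\]
which is $\F_1$-measurable and satisfies $E(Y\mid\F_0)=0$.

Suppose that $Y=0$ almost surely. Then $g-g\circ\theta\in\Z+\frac12$, so
$\zeta=e^{2\pi ig}$ satisfies $\zeta\circ\theta=-\zeta$. Thus $\zeta$ is invariant
under $\theta^2$, and hence almost surely constant. This gives $\zeta=-\zeta$, which
is impossible because $|\zeta|=1$. \eop

\noindent{\bf Proof of Theorem \ref{th:main}.} The mean was found in Lemma
\ref{lem:mean}. By stationarity we may take $a=0$. With $n=\lfloor b/\ell\rfloor$,
summing the shifts of (\ref{eq:gordin}) gives
\[
N(0,b]-k_1b=\sum_{j=0}^{n-1}Y\circ\theta^j+\rho_b,\qquad
|\rho_b|\le|g|+|g\circ\theta^n|+N(n\ell,(n+1)\ell]+\tfrac12 .
\]
The remainder $\rho_b$ is bounded in $L^2$, uniformly in $b$. The variables
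$Y\circ\theta^j$ are stationary ergodic martingale differences, and their sum has
variance $nEY^2$. Hence
\[
\frac{\var(N(0,b])}{b}\longrightarrow k_2=\frac{EY^2}{\ell}\in(0,\infty),
\]
and the asymptotic normality follows from (B). \eop

\section{Concluding remarks}
\label{sec:conclusion}
Theorem \ref{th:jacobian} does the work for which \cite{G11} uses the generator, the
asymptotics of the jump rate and the exponential martingale. The finiteness of the
number of jumps comes out of the same argument and is not assumed. The only tail
estimate needed for the location of the maximum is $|V(0)|\le K+1$.

The relation $k_1=\frac83EM$ is obtained in \cite{G11} by comparing integrals of Airy
functions. Here it is a consequence of Brownian scaling and the identity
\[
EN[a,b]=2(b-a)\,EW(V(0)),
\]
a continuous form of the degrees of freedom formula of \cite{MW}.

The method does not describe the law of $V$, and it gives no closed form for $k_2$.
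For numerical work on the two constants, the analytic description in \cite{G89} and
\cite{G11} remains the natural tool.

\end{document}
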